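\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tS}{S}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\Cb}{\mathrm{Cb}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{Average types and categoricity of beautiful pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Ben Yaacov, Berenstein \& Henson that a stable continuous theory is $\aleph_0$-categorical and strongly finitely based exactly when its theory of beautiful pairs is $\aleph_0$-categorical.
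  \begin{itemize}
  \item Averages of indiscernible sequences take the place of canonical bases, so no imaginary sorts are needed.
  \item Categoricity of the theory of pairs is established inside one beautiful pair, so we need not know that saturated models of this theory are beautiful.
  \end{itemize}
  We also simplify their extraction of almost indiscernible sub-sequences.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Two types over a model of a stable continuous theory may be close in the sense that they have close realisations, or in the weaker sense that they have close definitions, that is, close canonical bases.
Ben Yaacov, Berenstein \& Henson \cite{BBH} call a theory \emph{strongly finitely based} (SFB) when the two resulting topologies coincide.
Their model-theoretic treatment of the work of Berkes \& Rosenthal \cite{BR} on almost exchangeable sequences rests on the following criterion, of which we give a simpler proof.

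\begin{thm*}[\cite{BBH}]
  Let $T$ be a stable continuous theory in a countable language, and $T_P$ the theory of its beautiful (or lovely) pairs.
  Then $\aleph_0$-categoricity of $T_P$ is equivalent to $T$ being both $\aleph_0$-categorical and SFB.
\end{thm*}

The criterion is the point of departure for the study of pairs of randomisations by Ibarluc\'ia \cite{Iba} and by Hanson \& Ibarluc\'ia \cite{HI}.
The only earlier proof we know is the original one \cite[Section~3]{BBH}.
It places canonical bases in an infinitary imaginary sort, in which they form a definable set when $T$ is $\aleph_0$-categorical.
By \cite[Theorem~4.4]{BY:Uniform}, whose proof goes through an axiomatisation of $T_P$, saturated models of $T_P$ are then beautiful.
This is combined with the uniform definability of $a \mapsto \Cb(a/P)$ and with Poizat's back-and-forth argument \cite{Poizat} in order to embed the type spaces of $T_P$ in spaces of types of canonical bases.
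Finally one applies the Ryll-Nardzewski Theorem.

Of these ingredients we keep only the back-and-forth argument, which we give in full, and the Ryll-Nardzewski Theorem.
The main saving comes from never analysing an arbitrary type of $T_P$.
We show that the types realised in \emph{one} beautiful pair form a compact set.
They also form a dense set, so there are no others.

\medskip

In Section~\ref{sec:Averages} we represent types as averages of indiscernible sequences, and check that term-wise convergence of sequences gives canonical base convergence of their averages.
In Section~\ref{sec:Pairs} we prove the theorem.
The idea of describing types in a pair by types of indiscernible sequences is not new: it underlies the Morley classes of Ben Yaacov \cite{BY:Pairs}, and is applied to discrete theories in \cite[Section~3]{BBH}.
From the original proof we also retain the step of applying SFB to conjugates which converge, and the triangle inequality which concludes the other implication.

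Section~\ref{sec:AlmostIndiscernible} is not needed for the criterion.
It treats the other general theorem of \cite{BBH}, the abstract form of the Berkes--Rosenthal Theorem.
There, one use of compactness replaces the original construction of an array of conjugates and of their Cauchy limits.

\medskip

Throughout, $T$ is a stable theory in a countable continuous language $\cL$, in the sense of \cite{BBHU,BU}.
We take $T$ to be complete.
This loses nothing, since every completion has beautiful pairs, so for incomplete $T$ neither $T$ nor $T_P$ is $\aleph_0$-categorical.
Formulae are $[0,1]$-valued, and uniform limits of formulae count as formulae.
The letters $a,b,c,e$ and $x,y$ denote finite tuples, which carry the maximum distance.
The distance $d(p,q)$ between two types is the least distance between realisations; it refines the logic topology.

\section{Average types and convergence of canonical bases}
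\label{sec:Averages}

Let $N \vDash T$.
For $p,q \in \tS_m(N)$ and a formula $\varphi(x,y)$, set
\begin{gather*}
  d_\varphi(p,q) = \sup_{b \in N} \, \bigl| \varphi(x,b)^p - \varphi(x,b)^q \bigr|.
\end{gather*}
This is the distance between the $\varphi$-canonical bases of $p$ and $q$, as defined in \cite{BBH}.
Accordingly, we write $p_n \to^\Cb p$ when $d_\varphi(p_n,p) \to 0$ for every $\varphi$, and $p_n \to^d p$ when $d(p_n,p) \to 0$.
Both topologies are metrisable, since countably many formulae are uniformly dense in all formulae, and the second refines the first, since formulae are uniformly continuous.
The definition of SFB therefore reads as follows.

\begin{dfn}
  The theory $T$ is \emph{SFB} if $p_n \to^\Cb p$ implies $p_n \to^d p$ in $\tS_m(N)$, for every model $N$ and every $m$.
\end{dfn}

For the criterion we use stability only through three basic properties (see \cite[Section~7]{BU} for the first two).
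\begin{itemize}
\item[(S1)] For every $\varphi(x,y)$ and $\varepsilon > 0$ there is $n$ such that no sequence $(a_i,b_i)_{i<n}$ satisfies $|\varphi(a_i,b_j) - \varphi(a_j,b_i)| \geq \varepsilon$ for all $i<j<n$.
\item[(S2)] Every type $p$ over a model $N$ is definable: each map $b \mapsto \varphi(x,b)^p$ is given on $N$ by a formula with countably many parameters in $N$.
  The same formulae define an extension of $p$ to any $N' \succeq N$.
\item[(S3)] Every infinite indiscernible sequence is an indiscernible set.
\end{itemize}
The third follows from the first as usual: if exchanging two adjacent terms changed the value of a formula, then stretching the sequence at that place would contradict (S1).

The next fact is the continuous form of Shelah's theory of average types \cite[Chapter~III]{Shelah}; compare \cite[Lemma~4.2]{BY:Stable} and \cite[Observation~3.2]{Usv}.
We include the argument for completeness.

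\begin{fct}
  \label{fct:Average}
  For every indiscernible sequence $I = (a_i)_{i<\omega}$ and model $N$, the \emph{average type} $\Av(I/N) = \lim_i \tp(a_i/N)$ exists in the logic topology.
  Furthermore:
  \begin{enumerate}
  \item \label{item:Few}
    For every $\varphi(x,y)$ and $\varepsilon > 0$ there is $k$ such that, for all $I$ and $b$, fewer than $k$ terms of the sequence $\bigl( \varphi(a_i,b) \bigr)_i$ differ from its limit by more than $\varepsilon$.
  \item \label{item:Onto}
    If $N$ is $\aleph_1$-saturated, then every $p \in \tS_m(N)$ is the average of an indiscernible sequence in $N$.
  \end{enumerate}
\end{fct}
\begin{proof}
  Take $n$ as in (S1).
  Suppose that, for some $r$, there are $n$ indices with $\varphi(a_i,b) \leq r$ and $n$ indices with $\varphi(a_i,b) \geq r+\varepsilon$.
  By (S3), for each $j<n$ there is a conjugate $b_j$ of $b$ such that $\varphi(a_i,b_j) \leq r$ for $i<j$ and $\varphi(a_i,b_j) \geq r+\varepsilon$ for $j \leq i < n$.
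  This contradicts the choice of $n$, so there is no such $r$.
  Since $\varepsilon$ is arbitrary, $\varphi(a_i,b)$ has a limit $\ell$.
  For the same reason, fewer than $n$ terms lie above $\ell+\varepsilon$ and fewer than $n$ lie below $\ell-\varepsilon$.
  Thus the average exists and \ref{item:Few} holds with $k = 2n$.

  For \ref{item:Onto}, let $p$ be definable over a countable $A \subseteq N$, and choose $a_i \vDash p|_{Aa_{<i}}$ in $N$ for $i<\omega$.
  Given $b \in N$, continue with $a_i \vDash p|_{Aba_{<i}}$ in $N$ for $\omega \leq i < \omega+\omega$.
  Since $p$ is definable over $A$, the whole sequence is indiscernible, and by (S3) it remains so when re-enumerated in order type $\omega$.
  Hence $\varphi(a_i,b)$ has the same limit along both halves, and on the second half it is constantly $\varphi(x,b)^p$.
\end{proof}

\begin{lem}
  \label{lem:Continuity}
  If indiscernible sequences $I_n$ in $N$ converge term by term to $I$, then $I$ is indiscernible and $\Av(I_n/N) \to^\Cb \Av(I/N)$.
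\end{lem}
\begin{proof}
  Indiscernibility passes to the limit because formulae are continuous.
  Write $I_n = (a_{n,i})_i$ and $I = (a_i)_i$, fix $\varphi$ and $\varepsilon$, and take $k$ as in Fact~\ref{fct:Average}.
  For large $n$, uniform continuity gives $|\varphi(a_{n,i},b) - \varphi(a_i,b)| \leq \varepsilon$ for all $i<2k$ and all $b$.
  For each $b$ there is $i<2k$ at which both of these values are within $\varepsilon$ of their limits in $i$.
  Therefore $d_\varphi\bigl( \Av(I_n/N),\Av(I/N) \bigr) \leq 3\varepsilon$.
\end{proof}

\section{Beautiful pairs and the criterion for SFB}
\label{sec:Pairs}

A pair $N \preceq M$ of models of $T$ is regarded as a structure $(M,N)$ in the language $\cL_P = \cL \cup \{P\}$, where $P$ is the distance to $N$.
Types in this language are denoted by $\tp_P$, while $\tp$ and $\equiv$ always refer to $\cL$.
One may quantify over the small model in $\cL_P$: by uniform continuity of a formula $\psi$,
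\begin{gather*}
  \sup_{y \in N} \psi(x,y) = \lim_{k \to \infty} \, \sup_y \, \Bigl( \psi(x,y) - k \max_j P(y_j) \Bigr),
\end{gather*}
uniformly in $x$ and in the pair.
We write $\sup_{y \in P} \psi$ for this formula.

\begin{dfn}
  The pair $(M,N)$ is \emph{beautiful} if $N$ is $\aleph_1$-saturated and $M$ realises every $\cL$-type in finitely many variables over $Na$, for every finite tuple $a \in M$.
  The common $\cL_P$-theory of such pairs is $T_P$.
\end{dfn}

Any $\aleph_1$-saturated $N$ forms a beautiful pair with a sufficiently saturated extension.
The following is Poizat's back-and-forth argument \cite{Poizat}, phrased in terms of averages.

\begin{lem}
  \label{lem:BackAndForth}
  Let $(M,N)$ and $(M',N')$ be beautiful pairs.
  For $a \in M$ and $a' \in M'$, write $a \sim a'$ if there are indiscernible sequences $I$ in $N$ and $I'$ in $N'$ such that
  \begin{gather*}
    I \equiv I', \qquad a \vDash \Av(I/N), \qquad a' \vDash \Av(I'/N').
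  \end{gather*}
  Then $a \sim a'$ implies $\tp_P(a) = \tp_P(a')$.
  In particular, taking empty tuples, $T_P$ is complete.
\end{lem}
\begin{proof}
  Let $I,I'$ witness that $a \sim a'$.
  For every $e' \in N'$, saturation provides $e \in N$ with $Ie \equiv I'e'$, and passing to averages we get $ae \equiv a'e'$.
  The same holds with the two pairs exchanged.
  Thus $a \equiv a'$, and $d\bigl( t(a),N \bigr) = d\bigl( t(a'),N' \bigr)$ for every term $t$.
  In other words, $\sim$ preserves atomic $\cL_P$-formulae.
  By symmetry and induction on formulae, it remains to find, for each $b \in M$, some $b' \in M'$ with $ab \sim a'b'$.

  By Fact~\ref{fct:Average} there is an indiscernible sequence $J$ in $N$ with $ab \vDash \Av(J/N)$.
  Choose $J'$ in $N'$ with $IJ \equiv I'J'$, and let $q(x,y) = \Av(J'/N')$.
  Given $e' \in N'$, choose $e \in N$ with $IJe \equiv I'J'e'$.
  Then for every formula $\varphi$,
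  \begin{gather*}
    \varphi(x,e')^q = \varphi(a,e) = \varphi(a',e'),
  \end{gather*}
  the first equality because $Je \equiv J'e'$ and the second because $Ie \equiv I'e'$.
  So $q$ extends $\tp(a'/N')$, and $q(a',y)$ is realised by some $b' \in M'$.
  Now $J,J'$ witness that $ab \sim a'b'$.
\end{proof}

We shall test for categoricity in the standard way.

\begin{fct}[Ryll-Nardzewski Theorem, {\cite[Section~12]{BBHU}}]
  \label{fct:RN}
  A complete continuous theory $T'$ in a countable language is $\aleph_0$-categorical if and only if the metric space $\bigl( \tS_m(T'),d \bigr)$ is compact for every finite $m$.
\end{fct}

\begin{rmk}
  \label{rmk:RN}
  Assume that $T$ is $\aleph_0$-categorical, and let $I_n$ be $\omega$-tuples in an $\aleph_1$-saturated model $N$.
  Then, after passing to a sub-sequence, there are $J_n \equiv I_n$ in $N$ which converge term by term.

  Indeed, we may assume that $\tp(I_n)$ converges in the logic topology, say to $\tp(J)$ with $J$ in $N$.
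  On each $\tS_k(T)$ the metric topology is compact, and so agrees with the logic topology.
  Hence, for each $k$ and all large $n$, some conjugate of $I_n$ is within $1/k$ of $J$ on the first $k$ coordinates.
  By saturation such a conjugate exists in $N$.
  It is now enough to let $k$ grow slowly with $n$.
\end{rmk}

\begin{thm}
  \label{thm:Main}
  The following are equivalent:
  \begin{enumerate}
  \item \label{item:T} The theory $T$ is $\aleph_0$-categorical and SFB.
  \item \label{item:TP} The theory $T_P$ is $\aleph_0$-categorical.
  \end{enumerate}
\end{thm}
\begin{proof}
  \ref{item:T} $\Longrightarrow$ \ref{item:TP}.
  Fix a beautiful pair $(M,N)$, and let $X \subseteq \tS_m(T_P)$ be the set of types realised in it.
  We claim that $X$ is metrically compact.

  Given $a_n \in M^m$, write $\tp(a_n/N) = \Av(I_n/N)$ with $I_n$ an indiscernible sequence in $N$.
  By Remark~\ref{rmk:RN}, after passing to a sub-sequence, there are $J_n \equiv I_n$ in $N$ which converge term by term to some $J$.
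  By Lemma~\ref{lem:Continuity} and SFB,
  \begin{gather*}
    \Av(J_n/N) \to^d \Av(J/N).
  \end{gather*}
  Let $b \in M$ realise $\Av(J/N)$.
  Since $M$ realises all types over $Nb$, it contains realisations $b_n \vDash \Av(J_n/N)$ with $b_n \to b$.
  By Lemma~\ref{lem:BackAndForth},
  \begin{gather*}
    \tp_P(a_n) = \tp_P(b_n) \to^d \tp_P(b) \in X,
  \end{gather*}
  which proves the claim.

  It follows that $X$ is compact, and therefore closed, in the logic topology.
  It is also dense in this topology, because $T_P$ is complete.
  Thus $\tS_m(T_P) = X$ is metrically compact, and Fact~\ref{fct:RN} applies.

  \smallskip
  \ref{item:TP} $\Longrightarrow$ \ref{item:T}.
  The restriction map $\tS_m(T_P) \to \tS_m(T)$ is $1$-Lipschitz and onto, so $T$ is $\aleph_0$-categorical by Fact~\ref{fct:RN}.

  If SFB fails, there are $\varepsilon > 0$ and $p_n \to^\Cb p$ in some $\tS_m(N)$ with $d(p_n,p) \geq 2\varepsilon$ for all $n$.
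  Extending these types by their definitions to a larger model preserves each $d_\varphi$ and does not decrease $d$, so we may assume that $N$ is the small model of a beautiful pair $(M,N)$.
  Take $a_n \vDash p_n$ and $a \vDash p$ in $M$.
  By Fact~\ref{fct:RN} we may assume that $\tp_P(a_n,a) \to^d r$ for some $r(x,x') \in \tS_{2m}(T_P)$.
  For every $\cL$-formula $\varphi$ we then have
  \begin{gather*}
    \Bigl( \sup_{y \in P} \, \bigl| \varphi(x,y) - \varphi(x',y) \bigr| \Bigr)^r = \lim_n d_\varphi(p_n,p) = 0.
  \end{gather*}
  For large $n$, some elementary extension of $(M,N)$ contains a realisation $(b,b')$ of $r$ at distance less than $\varepsilon$ from $(a_n,a)$.
  By the last display $\tp(b/N) = \tp(b'/N)$, whence
  \begin{gather*}
    d(p_n,p) \leq d(a_n,b) + d(b',a) < 2\varepsilon,
  \end{gather*}
  a contradiction.
\end{proof}

\begin{rmk}
  In the second implication we may just as well let $N$ and $p$ depend on $n$.
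  This gives the uniform version of SFB, also obtained in \cite{BBH}: if $T_P$ is $\aleph_0$-categorical, then for all $m$ and $\varepsilon > 0$ there are $\delta > 0$ and a finite set $\Delta$ of formulae such that, for $m$-types over any model, $\max_{\varphi \in \Delta} d_\varphi(p,q) < \delta$ implies $d(p,q) < \varepsilon$.
\end{rmk}

\section{Extracting almost indiscernible sub-sequences}
\label{sec:AlmostIndiscernible}

We turn to the theorem of \cite[Section~4]{BBH}.
Its statement has canonical bases as parameters, so we now work in a monster model $\fU$ with imaginaries, and use the standard properties of independence \cite{BU}.
Recall that if a global type $\fp$ is invariant over a small set $A$, then $\Cb(\fp) \subseteq \dcl^{eq}(A)$, and $\fp|_A$ is stationary with non forking extension $\fp$ (see \cite[Sections~1 and~2]{BY:Stable}).
A \emph{Morley sequence} in $\fp$ over $C = \Cb(\fp)$ is a sequence with $c_i \vDash \fp|_{Cc_{<i}}$ for all $i$.
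The Morley sequences of a given length are indiscernible, and are the realisations of one complete type over $C$.

The stable theory $T$ is \emph{superstable} if for every finite tuple $b$, set $A$ and $\varepsilon > 0$, some $b'$ with $d(b,b') \leq \varepsilon$ is independent from $A$ over a finite subset of $A$ (see \cite{BY:Supersimple}).

\begin{dfn}[\cite{BBH}]
  Let $(a_n)_n$ be a sequence of tuples from a set $B$.
  \begin{enumerate}
  \item It is \emph{almost indiscernible} if $d(a_n,c_n) \to 0$ for some indiscernible sequence $(c_n)_n$, called a \emph{witness}.
  \item It satisfies $(*_B)$ if $\tp(a_n/B)$ converges in the logic topology to a stationary type $p$ and, for $C = \Cb(p)$ and $c \vDash p$,
    \begin{gather*}
      \tp(ba_n/C) \to^d \tp(bc/C) \qquad \text{for every finite tuple } b \in B.
    \end{gather*}
  \end{enumerate}
\end{dfn}

\begin{lem}
  \label{lem:Witness}
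  Let $(a_n)_n \subseteq B$ be almost indiscernible with witness $I = (c_n)_n$, and let $\fp = \Av(I/\fU)$.
  Then $\lim \tp(a_n/B) = \fp|_B$ is stationary, with non forking extension $\fp$, and $I$ is a Morley sequence in $\fp$ over $C = \Cb(\fp)$.
\end{lem}
\begin{proof}
  Since $d(a_n,c_n) \to 0$, we have $\fp = \lim \tp(a_n/\fU)$.
  So $\fp$ is $B$-invariant, which gives the first assertion.
  It is also invariant over every tail of $I$, so $C \subseteq \dcl^{eq}(c_{>n})$ for each $n$.
  By (S3), $c_n$ realises $\fp$ over $\{c_i : i \neq n\}$, and hence over $Cc_{<n}$.
\end{proof}

The simplification concerns the first assertion below; for the converse we follow \cite{BBH}.

\begin{thm}
  Let $(a_n)_n \subseteq B$.
  If some sub-sequence satisfies $(*_B)$, then some sub-sequence is almost indiscernible, and for superstable $T$ the two conditions are equivalent.
  Under either condition, if $q = \lim \tp(a_n/B)$ exists, then $q$ is stationary and every witness for an almost indiscernible sub-sequence is a Morley sequence over $\Cb(q)$.
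\end{thm}
\begin{proof}
  Assume, passing to a sub-sequence, that $(a_n)_n$ satisfies $(*_B)$, and let $\fp$ be the global non forking extension of its limit type.
  We choose $n_0 < n_1 < \cdots$ so that for every $k$ there is a Morley sequence $(c_i)_{i<k}$ in $\fp$ over $C$, which may depend on $k$, with
  \begin{gather*}
    d(a_{n_i},c_i) < 2^{-i} \qquad \text{for all } i<k.
  \end{gather*}
  Given these data for $k$, take $0 < \delta < 2^{-k}$ such that $d(a_{n_i},c_i) + \delta < 2^{-i}$ for all $i<k$.
  Let $b = (a_{n_i})_{i<k}$ and $c_k \vDash \fp|_{BCc_{<k}}$.
  By $(*_B)$, for $n_k$ large enough there is an automorphism $\sigma$ over $C$ which sends $bc_k$ to within $\delta$ of $ba_{n_k}$.
  Then $(\sigma c_i)_{i \leq k}$ is as required for $k+1$.
  By compactness there is an infinite Morley sequence $(c_i)_i$ with $d(a_{n_i},c_i) \leq 2^{-i}$ for all $i$, so $(a_{n_i})_i$ is almost indiscernible.

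  Conversely, let $T$ be superstable and assume that $(a_n)_n$ is almost indiscernible, with $I$, $\fp$ and $C$ as in Lemma~\ref{lem:Witness}.
  Given $b \in B$ and $\varepsilon > 0$, choose $b'$ within $\varepsilon$ of $b$ and independent from $I$ over a finite part of $I$, and let $c \vDash \fp|_{BCb'}$.
  As $C \subseteq \dcl^{eq}(I)$, for large $n$ the tuple $c_n$ is independent from $b'$ over $Cc_{<n}$, and so, by transitivity, over $C$.
  Then $b'c_n \equiv_C b'c$ by stationarity, and
  \begin{gather*}
    d\bigl( \tp(ba_n/C),\tp(bc/C) \bigr) \leq d(ba_n,b'c_n) + d(b'c,bc) \leq 2\varepsilon + d(a_n,c_n).
  \end{gather*}
  This proves $(*_B)$.
  The last assertion is Lemma~\ref{lem:Witness} applied to the sub-sequence, whose limit type over $B$ is again $q$.
\end{proof}

\end{document}
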